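\documentclass[10pt,conference]{IEEEtran}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\SNR}{\textnormal{SNR}}
\newcommand{\CFB}{C_{\textnormal{FB}}(\SNR)}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\const}[1]{\mathsf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\Reals}{\mathbb{R}}

\title{A Short Proof for the Hot Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koch, Lapidoth, and Sotiriadis gave conditions under which a channel
that is heated by its own inputs has a bounded, or an unbounded,
capacity at high power. This paper presents a short and elementary
proof of their theorem. The converse, which allows for feedback, rests
on a one-line recursion for the scale of a Cauchy density. The direct
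part is a greedy packing of a cube. The noise may be any stationary
and ergodic process of finite variance and finite entropy rate.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A transmitter that shares a chip with its receiver warms that
receiver, so every symbol it sends adds to the thermal noise that
later symbols must overcome. Koch, Lapidoth, and Sotiriadis \cite{hot}
showed that this effect can keep the capacity bounded no matter how
much power is available. What decides the matter is how fast the chip
cools. In \cite{heatup} they extended the result from memoryless to
weakly-mixing noise.

Both halves of their proof take some work. The converse applies the
duality bound \cite[Thm.~5.1]{lapidothmoser} with a Cauchy density
whose scale is set by a single earlier output. That output can be
arbitrarily close to zero, so its expected logarithm must be bounded
from below, which is done by truncation and with
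\cite[Lemmas~6.4 \& 6.7]{lapidothmoser}. The direct part analyzes a
Gaussian random codebook by means of a typicality lemma, which needs
fourth moments, and a Chernoff bound. A converse of the same design
was given for multipath fading in \cite{multipath}, and a different
one for a fading network without feedback in \cite{networks}.

Here we remove these steps. In the converse we define the scale
recursively, in such a way that the denominator of one Cauchy density
is, up to a constant, the squared scale of a later one. The logarithms
then telescope, and all that remains is an upper bound on the scale,
which follows by induction. In the direct part we limit the peak
power, so that the noise level has a deterministic bound and any code
of large minimum distance will do.

\subsection{Channel Model}
\label{sub:model}
A message $M$, uniform over a finite set $\set{M}$, is conveyed by
real inputs $X_1,\ldots,X_n$ and is guessed from the outputs $Y_1^n$,
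where $Y_j^k$ abbreviates $Y_j,\ldots,Y_k$. The input $X_k$ is a
function of $M$ or, if there is feedback, of $(M,Y_1^{k-1})$. The
outputs are
\begin{equation}
  Y_k = X_k+\sqrt{S_k}\,U_k, \qquad
  S_k \triangleq \sigma^2+\sum_{\ell=1}^{k-1}\alpha_{k-\ell}X_\ell^2,
  \label{eq:channel}
\end{equation}
where $\sigma^2>0$, and where the weights $\alpha_1,\alpha_2,\ldots$
are non-negative with
$\bar{\alpha}\triangleq\sup_{\ell\geq1}\alpha_\ell<\infty$.

The process $\{U_k\}$ is stationary, ergodic, and independent of $M$.
It has zero mean, unit variance, and differential entropy rate
\begin{equation}
  h_U \triangleq h\big(U_k\big|U_{-\infty}^{k-1}\big) > -\infty.
\end{equation}
This includes the independent and identically distributed (IID) noise
of \cite{hot}, for which $h_U=h(U_k)$, as well as the weakly-mixing
noise of \cite{heatup}. The inputs must satisfy
\begin{equation}
  \frac{1}{n}\sum_{k=1}^n \E{X_k^2} \leq \const{P},
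  \label{eq:power}
\end{equation}
and the signal-to-noise ratio is $\SNR\triangleq\const{P}/\sigma^2$.

\subsection{Capacity}
\label{sub:capacity}
Logarithms are natural, and the \emph{rate} of a code is
$\frac{1}{n}\log|\set{M}|$. We write $C(\SNR)$ for the supremum of the
rates at which codes without feedback can satisfy \eqref{eq:power}
with an error probability that tends to zero as $n\to\infty$. The
corresponding quantity with feedback is $\CFB$.

At low SNR, for IID Gaussian noise and summable weights, both
capacities have slope $\frac{1}{2}(1+\sum_{\ell\geq1}\alpha_\ell)$
\cite{lowsnr}, so that heating helps. Our concern is the opposite
regime.

\subsection{The Main Result}
\label{sub:result}
We prove the following theorem of \cite{hot}, \cite{heatup}. As in
those papers, $a/0$ is read as $\infty$ if $a>0$ and as $0$ if $a=0$.

\begin{theorem}
  \label{thm:main}
  For the channel of Section~\ref{sub:model},
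  \begin{IEEEeqnarray}{llCl}
    \textnormal{i)}\;\; & \varliminf_{\ell\to\infty}
    \frac{\alpha_{\ell+1}}{\alpha_\ell}>0 \;\; & \Longrightarrow & \;\;
    \sup_{\SNR>0}\CFB<\infty \IEEEeqnarraynumspace\label{eq:main1}\\
    \textnormal{ii)}\;\; & \varlimsup_{\ell\to\infty}
    \frac{\alpha_{\ell+1}}{\alpha_\ell}=0 \;\; & \Longrightarrow & \;\;
    \sup_{\SNR>0}C(\SNR)=\infty. \label{eq:main2}
  \end{IEEEeqnarray}
  Moreover, the conclusion of Part ii) holds whenever
  \begin{equation}
    \lim_{\ell\to\infty}\frac{1}{\ell}\log\frac{1}{\alpha_\ell}=\infty.
    \label{eq:weaker}
  \end{equation}
\end{theorem}

\begin{remark}
In \cite{hot} and \cite{heatup}, Part ii) is proved for noise of
finite fourth moment that is IID or weakly mixing, respectively. We
need neither the fourth moment nor any mixing beyond ergodicity.
\end{remark}

Several ingredients of our proof come from \cite{hot}: the inequality
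\eqref{eq:lag} for the weights, the use of a Cauchy density, the
cancellation of time-shifted logarithms, and the idea of transmitting
only at every $L$-th time. The recursion \eqref{eq:V} has the form of
a GARCH variance recursion \cite{bollerslev}, and the packing argument
is that of Gilbert \cite{gilbert}. What we add is the use of these two
devices for this channel. Beyond them we rely only on Fano's
inequality, basic properties of entropy \cite{coverthomas}, and the
ergodic theorem (for IID noise, the law of large numbers).

Section~\ref{sec:proof} contains the proof.
Section~\ref{sec:beyond} applies it to some weights that the theorem
does not cover.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Section~\ref{sub:bounded} establishes Part i), and
Section~\ref{sub:unbounded} establishes Part ii).

\subsection{Bounded Capacity}
\label{sub:bounded}
Put $\alpha_0\triangleq1$. The hypothesis of Part i) provides a
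$\rho>0$ and an integer $m\geq1$ such that
$\alpha_{\ell+1}\geq\rho\,\alpha_\ell>0$ for all $\ell\geq m$. Thus
$\alpha_{\ell+m}\geq\rho^m\alpha_\ell$ for $\ell\geq m$, while
$\alpha_{\ell+m}>0$ for the finitely many $0\leq\ell<m$. Hence, for
some $0<c\leq1$,
\begin{equation}
  \alpha_{\ell+m}\geq c\,\alpha_\ell, \qquad \ell\geq0.
  \label{eq:lag}
\end{equation}

Fix a feedback code of block-length $n$ that satisfies
\eqref{eq:power}, and set $X_k=0$ for $k>n$, so that $S_k$ is defined
for every $k\geq1$. By \eqref{eq:lag} and \eqref{eq:power},
respectively,
\begin{IEEEeqnarray}{rCl}
  S_{k+m} & \geq & \sigma^2+\sum_{\ell=1}^{k}\alpha_{k-\ell+m}X_\ell^2
  \geq c\,\big(S_k+X_k^2\big), \IEEEeqnarraynumspace\label{eq:slow}\\
  \E{S_k} & \leq & \sigma^2(1+\bar{\alpha}\,n\,\SNR). \label{eq:ES}
\end{IEEEeqnarray}

We imitate \eqref{eq:slow} using the outputs alone. Let
$V_1=\cdots=V_m=\sigma^2$ and
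\begin{equation}
  V_{k+m}\triangleq\frac{c}{2}\big(V_k+Y_k^2\big), \qquad k=1,\ldots,n.
  \label{eq:V}
\end{equation}
Then $V_k$ is a function of $Y_1^{k-1}$. On average it does not
overestimate $S_k$ by more than a factor of two:

\begin{lemma}
  \label{lem:ratio}
  For $k=1,\ldots,n+m$ we have $\E{V_k/S_k}\leq2$ and hence, by
  Jensen's inequality, $\E{\log(V_k/S_k)}\leq\log2$.
\end{lemma}
\begin{IEEEproof}
  For $k\leq m$ we have $V_k/S_k\leq1$. The Cauchy--Schwarz inequality
  applied to \eqref{eq:channel} gives
  $Y_k^2\leq(X_k^2+S_k)(1+U_k^2)$, so \eqref{eq:slow} and \eqref{eq:V}
  yield
  \begin{equation*}
    \frac{V_{k+m}}{S_{k+m}}
    \leq\frac{V_k+Y_k^2}{2\,(S_k+X_k^2)}
    \leq\frac{1}{2}\left(\frac{V_k}{S_k}+1+U_k^2\right).
  \end{equation*}
  Since $\E{U_k^2}=1$, the claim follows by induction.
\end{IEEEproof}

All expected logarithms below are finite, by \eqref{eq:ES},
Lemma~\ref{lem:ratio}, and the bounds $S_k\geq\sigma^2$ and
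$V_k\geq(c/2)^k\sigma^2$.

Because relative entropy is non-negative, every conditional density
$q$ satisfies
$h(Y_k|Y_1^{k-1})\leq-\E{\log q(Y_k|Y_1^{k-1})}$. We take the Cauchy
density of scale $\sqrt{V_k}$, for which, by \eqref{eq:V},
\begin{equation*}
  q\big(Y_k\big|Y_1^{k-1}\big)=\frac{\sqrt{V_k}}{\pi\,(V_k+Y_k^2)}
  =\frac{c}{2\pi}\,\frac{\sqrt{V_k}}{V_{k+m}}.
\end{equation*}
This gives
\begin{equation}
  h\big(Y_k\big|Y_1^{k-1}\big)\leq\log\frac{2\pi}{c}
  +\E{\log\frac{V_{k+m}}{\sqrt{V_k}}}.
  \label{eq:upper}
\end{equation}
Given $M$, the sequences $Y_1^{k-1}$ and $U_1^{k-1}$ determine each
other, and they determine $X_k$ and $S_k$. As the noise is independent
of $M$, translation and scaling give
\begin{IEEEeqnarray}{rCl}
  h\big(Y_k\big|Y_1^{k-1},M\big)
  & = & h\big(U_k\big|U_1^{k-1}\big)+\E{\log\sqrt{S_k}} \nonumber\\
  & \geq & h_U+\E{\log\sqrt{S_k}}. \label{eq:lower}
\end{IEEEeqnarray}
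Subtracting \eqref{eq:lower} from \eqref{eq:upper} and using
Lemma~\ref{lem:ratio}, we obtain
\begin{IEEEeqnarray}{rCl}
  \IEEEeqnarraymulticol{3}{l}{I\big(M;Y_k\big|Y_1^{k-1}\big)}\nonumber\\
  \quad & \leq & \log\frac{2\pi}{c}-h_U
  +\frac{1}{2}\,\E{\log\frac{V_k}{S_k}}+\E{\log\frac{V_{k+m}}{V_k}}
  \nonumber\\
  & \leq & \const{K}+\E{\log\frac{V_{k+m}}{V_k}}, \label{eq:step}
\end{IEEEeqnarray}
where
\begin{equation}
  \const{K}\triangleq\log\frac{2\sqrt{2}\,\pi}{c}-h_U.
  \label{eq:K}
\end{equation}
The sum of \eqref{eq:step} over $k=1,\ldots,n$ telescopes:
\begin{IEEEeqnarray}{rCl}
  I(M;Y_1^n) & \leq & n\const{K}
  +\sum_{k=n+1}^{n+m}\E{\log\frac{V_k}{S_k}+\log\frac{S_k}{\sigma^2}}
  \nonumber\\
  & \leq & n\const{K}+m\log\big(2+2\bar{\alpha}\,n\,\SNR\big).
  \label{eq:total}
\end{IEEEeqnarray}
Here the first step uses $V_1=\cdots=V_m=\sigma^2$, and the second
uses Lemma~\ref{lem:ratio}, Jensen's inequality, and \eqref{eq:ES}.

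By Fano's inequality, a code of error probability $\epsilon$ satisfies
$(1-\epsilon)\log|\set{M}|\leq\log2+I(M;Y_1^n)$. Dividing by $n$ and
letting $n\to\infty$ at fixed SNR, we conclude from \eqref{eq:total}
that
\begin{equation}
  \CFB\leq\const{K}, \qquad \SNR>0.
  \label{eq:converse}
\end{equation}
Since $\const{K}$ does not depend on the SNR, Part i) follows.

\subsection{Unbounded Capacity}
\label{sub:unbounded}
The hypothesis of Part ii) says that, for every $\varrho>0$, we have
$\alpha_{\ell+1}\leq\varrho\,\alpha_\ell$ for all large $\ell$. This
implies $\alpha_\ell^{1/\ell}\to0$, which is \eqref{eq:weaker}. It
therefore suffices to treat \eqref{eq:weaker}.

Let $L$ be any positive integer for which
$\alpha^{(L)}\triangleq\sum_{j\geq1}\alpha_{jL}$ is finite, and put
\begin{equation*}
  N\triangleq\lfloor n/L\rfloor, \quad
  s\triangleq\sqrt{\sigma^2+\alpha^{(L)}\const{P}}, \quad
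  d\triangleq4LNs.
\end{equation*}
As codebook we take a maximal set of points of the cube
$[-\sqrt{\const{P}},\sqrt{\const{P}}]^N$ whose pairwise
$\ell_1$-distances are at least $d$. By maximality, the $\ell_1$-balls
of radius $d$ around the codewords cover the cube. Each has volume
$(2d)^N/N!\leq(2ed/N)^N$, so
\begin{equation}
  |\set{M}|\geq\frac{(2\sqrt{\const{P}})^N}{(2ed/N)^N}
  =\left(\frac{\sqrt{\const{P}}}{4eLs}\right)^{\!N}.
  \label{eq:size}
\end{equation}

The components of a codeword are sent at times $L,2L,\ldots,NL$, and
all other inputs are zero. Thus \eqref{eq:power} holds, and
$S_{jL}\leq s^2$ for every $j$ and every message. The receiver picks
the codeword that is $\ell_1$-closest to $(Y_L,Y_{2L},\ldots,Y_{NL})$.
The distance from this vector to the transmitted codeword is
\begin{equation*}
  \sum_{j=1}^N\sqrt{S_{jL}}\,|U_{jL}|\leq s\sum_{k=1}^{NL}|U_k|,
\end{equation*}
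which is below $d/2$ whenever $\frac{1}{NL}\sum_{k=1}^{NL}|U_k|<2$. In
that event the receiver is correct. By the ergodic theorem this
average converges to $\E{|U_1|}\leq1$, so the error probability tends
to zero, and \eqref{eq:size} yields
\begin{equation}
  C(\SNR)\geq\frac{1}{2L}\log\frac{\SNR}{1+\alpha^{(L)}\SNR}
  -\frac{\log(4eL)}{L}.
  \label{eq:direct}
\end{equation}
The subtracted term is largest for $L=1$. Letting $\SNR\to\infty$ thus
gives
\begin{equation}
  \sup_{\SNR>0}C(\SNR)\geq\frac{1}{2L}\log\frac{1}{\alpha^{(L)}}-\log(4e),
  \label{eq:limit}
\end{equation}
where the right-hand side is infinite if $\alpha^{(L)}=0$.

Finally, let $0<\varrho\leq1/2$. By \eqref{eq:weaker} we can choose
$L$ so that $\alpha_\ell\leq\varrho^\ell$ for all $\ell\geq L$. Then
$\alpha^{(L)}\leq\varrho^L/(1-\varrho^L)\leq(2\varrho)^L$, and the
right-hand side of \eqref{eq:limit} is at least
$\frac{1}{2}\log\frac{1}{2\varrho}-\log(4e)$. Letting
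$\varrho\downarrow0$ completes the proof.

\section{Beyond Theorem~\ref{thm:main}}
\label{sec:beyond}
The proof uses less than the theorem assumes.
Section~\ref{sub:bounded} shows that the feedback capacity is bounded
whenever \eqref{eq:lag} holds for some $m\geq1$ and $0<c\leq1$, and
\eqref{eq:limit} shows that the capacity is unbounded whenever
\begin{equation}
  \inf_{L\geq1}\big(\alpha^{(L)}\big)^{1/L}=0.
  \label{eq:inf}
\end{equation}
We do not claim that these two conditions exhaust all weights. They
do, however, settle the two examples that are treated separately in
\cite[Sec.~III]{hot}, neither of which falls under
Theorem~\ref{thm:main}.

\begin{example}
  Let $\alpha_\ell=1$ for even $\ell$ and $\alpha_\ell=0$ for odd
  $\ell$. Then \eqref{eq:lag} holds with $m=2$ and $c=1$, so
  $\CFB\leq\log(2\sqrt{2}\,\pi)-h_U$ at every SNR.
\end{example}

\begin{example}
  Let $\alpha_\ell=1$ for odd $\ell$ and $\alpha_\ell=0$ for even
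  $\ell\geq2$. Then $\alpha^{(2)}=0$, so \eqref{eq:inf} holds and the
  capacity is unbounded.
\end{example}

\end{document}
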